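\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DC}{{\mathcal D}}
\newcommand{\GC}{{\mathcal G}}
\newcommand{\JC}{{\mathcal J}}
\newcommand{\KC}{{\mathcal K}}
\newcommand{\LC}{{\mathcal L}}
\newcommand{\RC}{{\mathcal R}}
\newcommand{\SC}{{\mathcal S}}
\newcommand{\VC}{{\mathcal V}}
\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{{\mathrm d}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\mo}{\mathbin{\#}}
\newcommand{\PsDO}{\psi\mathrm{DO}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
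\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier integral operators]{A complete symbolic calculus for\\ Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a full symbol, independent of the phase function, for Fourier integral operators associated with homogeneous canonical transformations, and compute the symbols of adjoints and compositions to all orders. The subprincipal symbol of a composition contains a term which is absent for pseudodifferential operators. We prove that no definition of the subprincipal symbol removes it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed smooth manifold of dimension $n$. We study Fourier integral operators (FIOs) which act on half-densities on $M$ and are associated with homogeneous canonical transformations. Pseudodifferential operators ($\PsDO$s) correspond to the identity transformation.

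Safarov \cite{S2} treated the principal symbol of such a FIO as a scalar function. He proved that the principal symbols multiply under composition up to a factor $i^k$, where $k$ is a modified Kashiwara index. His theorem says nothing about lower order terms. The difficulty is that these terms of the amplitude change with the phase function, and a composition involves three phase functions. For the wave propagator, Capoferri, Levitin and Vassiliev \cite{CLV} defined full and subprincipal symbols by singling out a phase function, built from the metric and a positive parameter. We are not aware of a composition formula for these or any other invariantly defined lower order symbols of FIOs.

In this paper we extend Safarov's theorem to all orders. The only auxiliary structure is a torsion-free connection on $M$, the same for all operators, as in the calculus of $\PsDO$s in \cite{Wi,S1}. We attach to a FIO a scalar full symbol which does not depend on the phase function and determines the operator modulo a smoothing one. Taking the adjoint conjugates the whole symbol, up to a power of $i$. Each term of the symbol of a composition is given by a finite algorithm in which no phase functions appear (Theorem~\ref{t:main}).

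The second term can be written in closed form. For instance, if $V_1$, $V_2$ are associated with $\Phi_1$, $\Phi_2$ and have principal symbols $1$ then, for a suitable choice of branch,
$$
\sub(V_2V_1)\ =\ \sub V_1+\Phi_1^*\sub V_2-\frac i{48}\,\{\Phi_1^*C_{\Phi_2},C_{\Phi_1}\}_3\,.
$$
Here $C_\Phi$ is a cubic form made of the first and second derivatives of $\Phi$, and $\{\cdot,\cdot\}_3$ is the symplectic pairing of cubic forms. The last term plays the same role for subprincipal symbols as the Kashiwara index does for principal ones. For $n\ge2$ it is unavoidable: the product rule of the theory of $\PsDO$s fails for every extension of the subprincipal symbol to FIOs (Theorem~\ref{t:nogo}).

Several of our tools are borrowed. Testing distributions and operators on concentrated wave packets goes back to \cite{Gu,We}; see also \cite{CR}. The recursion in Subsection~\ref{s:J} is modelled on that of Fedosov \cite{F}, which was studied for cotangent bundles in \cite{BNW}. The papers \cite{LNT} and \cite{NT} relate FIOs and Lagrangian distributions to deformation quantization, and \cite{NT} describes the jets of such distributions by means of flat connections. The pairing $\{\cdot,\cdot\}_3$ underlies Vey's cocycle \cite{V} and the symplectic form on the space of symplectic connections, whose relation to Fedosov star products is studied in \cite{LF}. The proof of Theorem~\ref{t:nogo} starts from an identity of Groenewold \cite{Gr}. What we add is the scalar symbol of the operator itself, its composition law, and the obstruction theorem for FIOs.

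Sections~\ref{s:def} and~\ref{s:transform} introduce the geometric objects which enter the formulae. The full symbol is constructed in Section~\ref{s:fio}. Section~\ref{s:calculus} contains the main theorems, their corollaries and the proofs.

\section{Notation and definitions}\label{s:def}

We fix a torsion-free connection $\nabla$ on $M$ and write $\vt=(y,\eta)$ for points of $T^*M\setminus0$. The numbers of positive and negative eigenvalues of a real symmetric matrix $A$ are denoted by $\kappa_\pm(A)$.

\subsection{Polynomials on $T_\vt T^*M$}

The connection identifies $E_\vt=T_\vt T^*M$ with $T_yM\oplus T_y^*M$, and so induces a connection on the bundle $E$, also denoted by $\nabla$. We write $z=(q,p)$ for vectors in $E_\vt$. In normal coordinates centred at $y$ these are the usual components. The symplectic form is $\omega(z,z')=p\cdot q'-q\cdot p'$.

For polynomials $P,Q$ on $E_\vt$, put
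\begin{gather*}
\{P,Q\}_k=\left.(\partial_p\cdot\partial_{q'}-\partial_q\cdot\partial_{p'})^kP(z)\,Q(z')\right|_{z'=z}\,,\\
P\mo Q=\sum_{k\ge0}\frac{(2i)^{-k}}{k!}\,\{P,Q\}_k\,.
\end{gather*}
Thus $\{\cdot,\cdot\}=\{\cdot,\cdot\}_1$ is the Poisson bracket. If $P$ and $Q$ are homogeneous of degrees $k$ and $l$ then
\begin{equation}\label{moyal0}
(P\mo Q)(0)\ =\ \delta_{kl}\,\frac{(2i)^{-k}}{k!}\,\{P,Q\}_k\,.
\end{equation}
Let $\SC_y$ be the Schwartz space of half-densities on $T_yM$, and let $\widehat P$ be the Weyl quantization of $P$, acting in $\SC_y$, with $\widehat p=-i\partial_q$. Then $\widehat P\,\widehat Q=\widehat{P\mo Q}$, and the formal adjoint of $\widehat P$ has symbol $\overline P$ \cite[Section 18.5]{H}.

If $P(\vt;z)$ depends on $\vt$ and $X\in E_\vt$, then $\nabla_XP$ is the covariant derivative in $\vt$, and $\partial_XP$ is the derivative in $z$.

\subsection{Moving normal coordinates}

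Let $y(t)$ be a curve with $y(0)=y$ and $\dot y(0)=v$. Let $x_t$ be the normal coordinates centred at $y(t)$ which correspond to a parallel frame along the curve. Define a vector field $W_v$ near $0\in T_yM$ by $\partial_tx_t|_{t=0}=-W_v(x_0)$. In other words, $W_v(q)=(\dr\exp_y|_q)^{-1}J(1)$, where $J$ is the Jacobi field along $s\mapsto\exp_y(sq)$ with $J(0)=v$ and $J'(0)=0$. The Jacobi equation gives
$$
W_v(q)\ =\ v-\tfrac13R(v,q)q+O(|q|^3)\,,
$$
where $R$ is the curvature, and determines all further Taylor coefficients. For $X=(v,\zeta)\in E_\vt$, let $\gamma_X^k$ be the term of degree $k$ in the Taylor series of
\begin{equation}\label{gamma}
\gamma_X(z)\ =\ (\eta+p)\cdot W_v(q)-\zeta\cdot q\,.
\end{equation}
Then
\begin{equation}\label{gamma012}
\gamma_X^0=\eta\cdot v\,,\qquad\gamma_X^1(z)=\omega(z,X)\,,\qquad\gamma_z^2(z)=0\,,
\end{equation}
and $i(\gamma_X^1\mo P-P\mo\gamma_X^1)=\partial_XP$. For a flat connection, $\gamma_X^k=0$ for all $k\ge2$.

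\subsection{Kashiwara index}

Let $\VC_\vt\subset E_\vt$ be the vertical subspace. Given Lagrangian subspaces $\Lambda_1,\Lambda_2\subset E_\vt$, one can choose coordinates on $M$ in which $\Lambda_j=\{\dr x=A_j\,\dr\xi\}$ with symmetric matrices $A_j$. The integer
\begin{equation}\label{kashiwara}
\varkappa(\Lambda_1,\Lambda_2)\ =\ \kappa_-(A_2)-\kappa_-(A_1)+\kappa_-(A_1-A_2)
\end{equation}
does not depend on this choice \cite[Section 1.2]{S2}.

\section{Canonical transformations}\label{s:transform}

\subsection{The cubic form}

By a canonical transformation we mean a homogeneous symplectic diffeomorphism $\Phi:(y,\eta)\mapsto(x^\star,\xi^\star)$ of an open conic set $\DC(\Phi)\subset T^*M\setminus0$ onto its image. It preserves the form $\eta\cdot\dr y$. We put $L=\dr\Phi_\vt$ and $(\Phi^*P)(\vt;z)=P(\Phi(\vt);Lz)$. Define
\begin{equation}\label{cubic}
h_X(z)=\tfrac12\,\omega\big(Lz,(\nabla_XL)z\big)\,,\qquad C_\Phi(z)=\tfrac13\,h_z(z)\,.
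\end{equation}
Thus $C_\Phi$ is a real cubic form on each $E_\vt$. It vanishes for the identity transformation and, by the chain rule,
\begin{equation}\label{cocycle}
C_{\Phi_2\circ\Phi_1}\ =\ C_{\Phi_1}+\Phi_1^*C_{\Phi_2}\,.
\end{equation}

\begin{example}\label{e:cubic}
Let $\nabla$ be the flat connection of a coordinate system. Then
$$
C_\Phi(z)\ =\ \tfrac16\left(\partial_z\xi^\star\cdot\partial_z^2x^\star-\partial_zx^\star\cdot\partial_z^2\xi^\star\right),
$$
where $\partial_z=q\cdot\partial_y+p\cdot\partial_\eta$. In particular, if $\Phi(\vt+z)=\vt+z+(P_p,-P_q)+O(|z|^3)$ with a cubic form $P$, then $C_\Phi=P$ at the point $\vt$.
\end{example}

\subsection{The operator $\JC_\Phi$}\label{s:J}

Put $\beta_X^2(z)=\gamma^2_{LX}(Lz)+h_X(z)$, and $\beta_X^k(z)=\gamma^k_{LX}(Lz)$ for $k\ge3$. Let $F=\sum_{j\ge0}\eps^jF_j(\vt;z)$ be a formal series whose coefficients are polynomials on $E_\vt$ depending smoothly on $\vt$. Define
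\begin{align}
\RC_XF\ &=\ \eps\,\nabla_XF-i\sum_{k\ge2}\eps^{k-1}\left(\beta_X^k\mo F-F\mo\gamma_X^k\right),\label{R}\\
(\KC_\Phi F)(z)\ &=\ \int_0^1\left.(\RC_XF)(tz)\right|_{X=z}\dr t\,,\qquad\JC_\Phi\ =\ \sum_{r\ge0}\KC_\Phi^{\,r}\,.\label{J}
\end{align}
Since $\KC_\Phi$ raises the order in $\eps$, each coefficient of $\JC_\Phi F$ is obtained by finitely many differentiations and algebraic operations. We also have $(\KC_\Phi F)(0)=0$. If $\bs=\sigma+\eps^2\sigma'+\ldots$ does not depend on $z$, then \eqref{gamma012} and \eqref{cubic} give
\begin{equation}\label{J1}
\JC_\Phi\bs\ =\ \sigma+\eps\left(\dr\sigma(z)-i\,\sigma\,C_\Phi(z)\right)+O(\eps^2)\,,\qquad(\JC_\Phi\bs)|_{z=0}=\bs\,.
\end{equation}

\section{Fourier integral operators}\label{s:fio}

\subsection{Definition and principal symbol}

We follow \cite{LSV} and \cite[Sections 2, 3]{S2}. The class $\Ff_\Phi$ consists of the smooth functions $\varphi(x;y,\eta)$ on $M\times\DC(\Phi)$ which are positively homogeneous of degree one in $\eta$ and satisfy
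$$
\operatorname{Im}\varphi\ge0\,,\quad\varphi=(x-x^\star)\cdot\xi^\star+O(|x-x^\star|^2)\,,\quad\det\varphi_{x\eta}|_{x=x^\star}\ne0\,.
$$
A FIO $V$ of order $m\in\R$ associated with $\Phi$ is an operator whose kernel equals, modulo a smooth one,
\begin{equation}\label{fio}
(2\pi)^{-n}\int_{T_y^*M}e^{i\varphi(x;y,\theta)}\,a(y,\theta)\,|\det\varphi_{x\eta}(x;y,\theta)|^{1/2}\,\varsigma(x;y,\theta)\,\dr\theta\,.
\end{equation}
Here $a\sim\sum_ja_{m-j}$ is a polyhomogeneous amplitude with conic support in $\DC(\Phi)$. The cut-off $\varsigma$ is homogeneous of degree zero for large $\theta$, equals one near $\{x=x^\star\}$ and is supported in a small neighbourhood of this set. Any $\varphi\in\Ff_\Phi$ and any such $\varsigma$ can be used \cite[Theorem 1.8]{LSV}. Near a given point of $\DC(\Phi)$ one can take $\varphi$ real.

The classical principal symbol of $V$ is
$$
\sigma_V=\nu_\varphi\,a_m\,,\qquad\nu_\varphi=\exp\left(-\tfrac i4\arg{\det}^2\varphi_{x\eta}|_{x=x^\star}\right).
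$$
The branches of $\nu_\varphi$ differ by powers of $i$. Every point $\vt_0\in\DC(\Phi)$ singles out a branch of $\nu_\varphi$ near $\vt_0$, in such a way that $\sigma_V$ does not depend on $\varphi$ \cite[Section 3.3]{S2}. For real $\varphi$ this branch is the constant $i^{\kappa_+(\varphi_{\eta\eta})}$, with $\varphi_{\eta\eta}$ taken at $(y,\eta)=\vt_0$ and $x=x^\star$. We say that it is \emph{normalized at} $\vt_0$. The corresponding value $\sigma_V(\vt_0)$ is the singular principal symbol of \cite{S2}.

The following is \cite[Theorem 4.1]{S2}.

\begin{theorem}\label{t:safarov}
Let $V_1$, $V_2$ be FIOs of orders $m_1$, $m_2$ associated with $\Phi_1$, $\Phi_2$, and let the range of $\Phi_1$ lie in that of $\Phi_2$. Then $V_2^*V_1$ is a FIO of order $m_1+m_2$ associated with $\Phi=\Phi_2^{-1}\circ\Phi_1$. Normalize the symbols of $V_1$ and $V_2^*V_1$ at $\vt_0$ and the symbol of $V_2$ at $\Phi(\vt_0)$, and put
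$$
k\ =\ \varkappa\big(\dr\Phi_1(\VC_{\vt_0}),\dr\Phi_2(\VC_{\Phi(\vt_0)})\big)\,.
$$
Then $\sigma_{V_2^*V_1}=i^k\,\sigma_{V_1}\,\overline{\Phi^*\sigma_{V_2}}$ near $\vt_0$.
\end{theorem}

\subsection{Wave packets}

For $f\in\SC_y$ and $0<\eps\le1$, let
$$
T_\vt f\ =\ \chi(x)\,\eps^{-n/2}\,e^{i\eta\cdot x/\eps^2}f(x/\eps)\,|\dr x|^{1/2}\,.
$$
Here $x$ are normal coordinates centred at $y$, and the cut-off $\chi$ equals one near $x=0$ and depends smoothly on $y$. We allow $f$ to depend smoothly on $\vt$.

Asymptotic expansions of such families are understood in the following sense. Any given derivative in $\vt$ of the remainder is $O(\eps^N)$ in any given $C^k$-norm, locally uniformly in $\vt$, once sufficiently many terms are taken. A family $\sim0$ is called negligible. Expansions can be differentiated in $\vt$, and FIOs can be applied to them term by term. We extend $T_\vt$ to formal series in $\eps$ by linearity. Since
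\begin{equation}\label{isometry}
(T_\vt f,T_\vt g)\ =\ (f,g)+O(\eps^\infty)\,,
\end{equation}
a formal series $f$ is uniquely determined by $T_\vt f$.

\begin{lemma}\label{l:derivative}
Let $\vt(t)$ be a curve with velocity $X$, and identify the spaces $\SC_{y(t)}$ by parallel transport. Then
$$
\frac{\dr}{\dr t}\,T_\vt f\ \sim\ T_\vt\big(\dot f-i\,\widehat\Gamma_Xf\big)\,,\qquad\text{where}\quad\Gamma_X=\sum_{k\ge0}\eps^{k-2}\gamma_X^k\,.
$$
\end{lemma}

\begin{proof}
Let $X=(v,\zeta)$, so that $\dot\eta=\zeta$ in a parallel frame. The derivative of a half-density $g(x_t)|\dr x_t|^{1/2}$ is obtained by applying $-W_v\cdot\partial_x-\frac12\operatorname{div}W_v$ to $g$. This operator has Weyl symbol $-iW_v(x)\cdot\xi$. The substitution defining $T_\vt$ replaces $x$ by $\eps q$ and $\xi$ by $\eps^{-2}(\eta+\eps p)$. Differentiation of $\eta$ in the exponent adds $i\eps^{-1}\zeta\cdot q$. Altogether we obtain the Weyl symbol $-i\eps^{-2}\gamma_X(\eps z)$, which we expand by Taylor's formula. The terms with derivatives of $\chi$ are negligible.
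\end{proof}

\begin{proposition}\label{p:action}
Fix $\Phi$ and a branch normalized at $\vt_0$. For $\vt$ near $\vt_0$ there are unitary bijections $\mu=\mu_\vt:\SC_y\to\SC_{x^\star}$ with the following properties.
\begin{enumerate}
\item $\widehat P\,\mu=\mu\,\widehat{P\circ L}$ for all polynomials $P$, and $\nabla_X\mu=-i\,\mu\,\widehat h_X$.
\item For every FIO $V$ of order $m$ associated with $\Phi$ there is a unique formal series $F_V=\sum_{j\ge0}\eps^jF_{V,j}(\vt;z)$ of polynomials in $z$ such that
\begin{equation}\label{action}
VT_\vt f\ \sim\ \eps^{-2m}\,T_{\Phi(\vt)}\,\mu\,\widehat F_Vf\,.
\end{equation}
\item $F_{V,0}=\sigma_V$. The polynomial $F_{V,j}$ is smooth in $\vt$, has degree at most $3j$ and has the parity of $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ and $x$ now denote normal coordinates in which $\vt=(0,\eta)$ and $\Phi(\vt)=(0,\xi)$. Put $w=(x,y,\zeta)\in\R^{3n}$ and
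\begin{equation}\label{psi}
\begin{split}
\psi(w)&=\varphi(x;y,\eta+\zeta)-\xi\cdot x+\eta\cdot y\,,\\
b(w)&=\sum_{j\ge0}\eps^{2j}\,a_{m-j}(y,\eta+\zeta)\,|\det\varphi_{x\eta}(x;y,\eta+\zeta)|^{1/2}.
\end{split}
\end{equation}
Since $\Phi$ preserves $\eta\cdot\dr y$, the gradient of $\varphi(x;y,\theta)$ at $x=x^\star(y,\theta)$ is $(\xi^\star,-\theta,0)$. Hence $\psi(w)=Q(w)+O(|w|^3)$ with a quadratic form $Q$. Linearizing the formula for the gradient, we find that
\begin{equation}\label{linear}
Q_\zeta=0\,,\qquad Q_y=-\zeta\,,\qquad(x,Q_x)=L(y,\zeta)
\end{equation}
on the subspace of $\C^{3n}$ where $x$ is the first component of $L(y,\zeta)$. As $\det Q_{x\zeta}\ne0$, this subspace coincides with $\{Q_\zeta=0\}$. It follows that the components of $y$, $Q_y$ and $Q_\zeta$ form a basis of the linear forms in $w$. In particular, for small real $w$,
\begin{equation}\label{elliptic}
|y|+|\psi_y|+|\psi_\zeta|\ \ge\ c\,|w|\,,\qquad c>0\,.
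\end{equation}

\emph{Step 1: the expansion.} Smoothing operators make $T_\vt f$ negligible because $\eta\ne0$. So we may assume that the kernel of $V$ is \eqref{fio}, and that the support of $\varsigma$ is as small as we please.

Let $\rho(y,\zeta)$ be a cut-off with small support, equal to one near the origin. We claim that inserting $\rho(y,\eps^2\theta-\eta)$ into the integral for $VT_\vt f$ changes it by a negligible family. Indeed, $T_\vt f$ is negligible away from $y=0$. For small $y$, we have $|\theta-\eps^{-2}\eta|\ge c'(|\theta|+\eps^{-2})$ on the support of $1-\rho$, and we may assume that $|\varphi_y+\theta|\le c'|\theta|/2$ on the support of $\varsigma$. Then the $y$-gradient $\varphi_y+\eps^{-2}\eta$ of the total phase has modulus at least $c'(|\theta|+\eps^{-2})/2$. Each integration by parts in $y$ gains a factor $(|\theta|+\eps^{-2})^{-1/2}$, which proves the claim.

Now substitute $\theta=\eps^{-2}(\eta+\eps\zeta)$ and replace $x,y$ by $\eps x,\eps y$. We obtain $VT_\vt f\sim\eps^{-2m}T_{\Phi(\vt)}g_\eps$, where
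$$
g_\eps(x)=(2\pi)^{-n}\iint e^{i\psi_\eps(w)}\,(\rho\varsigma b)(\eps w)\,f(y)\,\dr y\,\dr\zeta\,,\qquad\psi_\eps(w)=\eps^{-2}\psi(\eps w)\,.
$$
The series $b$ is treated term by term, since a remainder of sufficiently low order in the amplitude contributes an arbitrarily high power of $\eps$.

The function $\psi_\eps$ is smooth up to $\eps=0$, with $\psi_0=Q$ and $\operatorname{Im}\psi_\eps\ge0$. Write $\partial'=\partial_{(y,\zeta)}$. On the support of the integrand, $|\partial_w\psi_\eps|\le C|w|$ and the higher $w$-derivatives of $\psi_\eps$ are bounded. Moreover, $1+|y|^2+|\partial'\psi_\eps|^2\ge c''\langle w\rangle^2$ there, by \eqref{elliptic}. The operator
$$
\big(1+|y|^2+|\partial'\psi_\eps|^2\big)^{-1}\big(1+|y|^2-i\,\overline{\partial'\psi_\eps}\cdot\partial'\big)
$$
leaves $e^{i\psi_\eps}$ unchanged. Its coefficients and all their $w$-derivatives are $O(\langle y\rangle^2\langle w\rangle^{-1})$. Powers of $y$ are absorbed by $f$, so repeated integration by parts gains any power of $\langle w\rangle^{-1}$. Differentiation in $\eps$, $x$ or $\vt$ produces only factors of polynomial growth in $w$. Therefore $g_\eps$ is a smooth $\SC$-valued function of $\vt$ and $\eps\ge0$. Its Taylor series at $\eps=0$ is $I(G)f$, where
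\begin{gather}
G\ =\ e^{i\eps^{-2}(\psi-Q)(\eps w)}\,b(\eps w)\ =\ \sum_{j\ge0}\eps^jG_j(w)\,,\label{G}\\
I(G)f(x)\ =\ (2\pi)^{-n}\iint e^{iQ(w)}\,G(w)\,f(y)\,\dr y\,\dr\zeta\,,\notag
\end{gather}
and the last integral is regularized in the same way. Each $G_j$ is a polynomial of degree at most $3j$ with the parity of $j$.

\emph{Step 2: polynomial amplitudes.} Put $D=Q_w-i\partial_w$, and let $G$ be any polynomial. Differentiation and integration by parts give
\begin{equation}\label{rules}
\widehat z\,I(G)=I\big((x,D_x)G\big),\quad I(G)\,\widehat z=I\big((y,-D_y)G\big),\quad I(D_\zeta G)=0\,,
\end{equation}
where $\widehat z=(\widehat q,\widehat p)$. By \eqref{linear}, the components of $(x,Q_x)-L(y,-Q_y)$ are linear combinations of those of $Q_\zeta$. Taking $G=1$, we conclude that $\widehat P\,I(1)=I(1)\,\widehat{P\circ L}$ for linear $P$. The same then holds for powers of linear forms, and hence for all $P$.

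The rules \eqref{rules} also give
\begin{gather*}
I(yG)=I(G)\,\widehat q\,,\qquad I(Q_\zeta G)=iI(\partial_\zeta G)\,,\\
I(Q_yG)=-I(G)\,\widehat p+iI(\partial_yG)\,.
\end{gather*}
Since $y,Q_y,Q_\zeta$ span the linear forms, induction on the degree shows that $I(G)=I(1)\,\widehat{G^\flat}$ for some polynomial $G^\flat(z)$. It depends smoothly on $\vt$, has the parity of $G$, and $\deg G^\flat\le\deg G$. Thus \eqref{action} and (3) hold with
\begin{equation}\label{mu}
\mu=\nu_\varphi^{-1}\,|\det Q_{x\zeta}|^{1/2}\,I(1)\,,\qquad F_V=\nu_\varphi\,|\det Q_{x\zeta}|^{-1/2}\,G^\flat\,,
\end{equation}
where $G$ is the series \eqref{G}.

\emph{Step 3: the operator $\mu$.} The leading coefficient $\sigma_V\mu$ in \eqref{action} is determined by $V$. Taking $V$ with $\sigma_V(\vt)\ne0$, we see that $\mu$ does not depend on $\varphi$. So we may take $\varphi$ real, and then $\nu_\varphi$ is constant.

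Replace $\zeta$ by the new variable $\Xi=Q_x|_{x=0}$. Then
$$
Q=\tfrac12Bx\cdot x+x\cdot\Xi-\tfrac12B'\Xi\cdot\Xi-\Xi\cdot Ny-\tfrac12B''y\cdot y
$$
with real matrices $B,B',B'',N$. The second equation in \eqref{linear} reads $\zeta=N^T\Xi+B''y$, so that $|\det N|=|\det Q_{x\zeta}|^{-1}$. Hence
$$
\nu_\varphi\,\mu\ =\ e^{\frac i2B\widehat q\cdot\widehat q}\;e^{-\frac i2B'\widehat p\cdot\widehat p}\;U_N\;e^{-\frac i2B''\widehat q\cdot\widehat q},
$$
where $U_Nf(q)=|\det N|^{-1/2}f(N^{-1}q)$. This shows that $\mu$ is unitary and maps $\SC_y$ onto $\SC_{x^\star}$. In particular, $G^\flat$ and $F_V$ are unique.

Let $\vt$ move with velocity $X$, and use parallel frames. The logarithmic derivative of each of the four factors is the Weyl quantization of a quadratic form, with no constant term. Conjugation by the factors preserves this class of operators. Hence $\mu^{-1}\dot\mu=-i\widehat h$ with a quadratic form $h$. Differentiating $\mu^{-1}\widehat z\mu=L\widehat z$, we get $(h_p,-h_q)=L^{-1}\dot Lz$. By Euler's identity, $2h=\omega(z,L^{-1}\dot Lz)=2h_X$.
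\end{proof}

\subsection{Full symbol}

By Proposition~\ref{p:action}(3), the series $F_V(\vt;0)$ contains only even powers of $\eps$.

\begin{definition}
The \emph{full symbol} of $V$ is the formal series
$$
\bs_V(\vt)\ =\ F_V(\vt;0)\ =\ \sum_{j\ge0}\eps^{2j}\sigma_V^{(j)}(\vt)\,.
$$
The \emph{subprincipal symbol} of $V$ is $\sub V=\sigma_V^{(1)}$.
\end{definition}

The full symbol depends only on $V$, $\nabla$ and the branch. Its leading term is $\sigma_V$, and a change of branch multiplies all its terms by the same power of $i$. We now express it through the amplitude. For $u=(u_x,u_y,u_\zeta)\in\C^{3n}$, put
$$
\LC(w,u)\ =\ \big((x,u_x)+L(y,-u_y),\ u_\zeta\big)\,.
$$
By \eqref{linear}, the linear map $w\mapsto\LC(w,Q_w)$ is injective. Let $K$ be the $3n\times3n$ matrix such that $w=Ku$ solves $\LC(w,Q_w)=\LC(0,u)$.

\begin{proposition}\label{p:symbol}
For every $\varphi\in\Ff_\Phi$, with $G$ given by \eqref{psi} and \eqref{G},
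\begin{equation}\label{symbol}
\bs_V(\vt)\ =\ \nu_\varphi\,|\det Q_{x\zeta}|^{-1/2}\left.\exp\left(\tfrac i2K\partial_w\cdot\partial_w\right)G\,\right|_{w=0}.
\end{equation}
The function $\sigma_V^{(j)}$ is homogeneous of degree $m-j$. The full symbol determines $V$ modulo a smoothing operator. Every series with these homogeneities, with the branching of $\nu_\varphi$ and with conic support in $\DC(\Phi)$ is the full symbol of a FIO.
\end{proposition}

\begin{proof}
For a polynomial $G$, put $\ell(G)=G^\flat(0)$. If $P$ is a linear form then $P\mo G^\flat+G^\flat\mo P=2PG^\flat$ vanishes at $z=0$. Together with \eqref{rules}, this means that $\ell(\LC(w,D)G)=0$, or equivalently $\ell(wG)=i\,\ell(K\partial_wG)$. Taking $G$ linear, we see that $K$ is symmetric. This relation and $\ell(1)=1$ determine $\ell$, and both are satisfied by the functional $G\mapsto\exp(\frac i2K\partial_w\cdot\partial_w)G|_{w=0}$. Now \eqref{symbol} follows from \eqref{mu}.

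Replacing $\eta$ by $t\eta$ in $T_\vt$ amounts to replacing $\eps$ by $t^{-1/2}\eps$ and applying a unitary dilation to $f$. Conjugation by a dilation does not change the value of a Weyl symbol at $z=0$. So \eqref{action} implies the homogeneity.

Finally, by \eqref{symbol}, $\sigma_V^{(j)}-\nu_\varphi a_{m-j}$ is a sum of differential operators applied to $a_m,\ldots,a_{m-j+1}$. This triangular system can be solved uniquely for the $a_{m-j}$, which gives the remaining statements.
\end{proof}

\begin{example}\label{e:pdo}
Let $V$ be a $\PsDO$. Then $\mu=I$, and $F_V$ is the Taylor series at $(0,\eta)$ of the Weyl symbol of $V$ in normal coordinates, with $z$ replaced by $\eps z$ and the term of order $m-j$ multiplied by $\eps^{2j}$. In particular, $\sub V$ is the usual subprincipal symbol.
\end{example}

\section{Symbolic calculus}\label{s:calculus}

\subsection{Main theorems and corollaries}

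The term of order $\eps^0$ in the following formula \eqref{main} is the formula of Theorem~\ref{t:safarov}.

\begin{theorem}\label{t:main}
Under the assumptions and with the normalizations of Theorem~{\rm\ref{t:safarov}}, the following holds near $\vt_0$.
\begin{enumerate}
\item The full symbol of the composition is
\begin{equation}\label{main}
\bs_{V_2^*V_1}\ =\ i^k\left.\Big(\big(\Phi^*\,\overline{\JC_{\Phi_2}\bs_{V_2}}\big)\mo\big(\JC_{\Phi_1}\bs_{V_1}\big)\Big)\right|_{z=0}.
\end{equation}
\item If $\sigma_1=\sigma_{V_1}$ and $\sigma_2=\overline{\Phi^*\sigma_{V_2}}$ then
\begin{multline}\label{main-sub}
i^{-k}\sub(V_2^*V_1)\ =\ \sigma_2\sub V_1+\sigma_1\,\overline{\Phi^*\sub V_2}\\
+\frac1{2i}\,\{\sigma_2,\sigma_1\}+\frac i{48}\,\{\Phi^*C_{\Phi_2},C_{\Phi_1}\}_3\,\sigma_2\sigma_1\,.
\end{multline}
\end{enumerate}
\end{theorem}

We prove the theorem and its corollaries in Subsection~\ref{s:proof}. Denote $r_\Phi(\vt)=\rank x^\star_\eta(\vt)$.

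\begin{corollary}\label{c:adjoint}
Let $V$ be associated with $\Phi$. Normalize the symbols of $V$ and $V^*$ at $\vt_0$ and $\Phi(\vt_0)$ respectively. Then, to all orders,
$$
\Phi^*\bs_{V^*}\ =\ i^{\,r_\Phi(\vt_0)}\;\overline{\bs_V}\,.
$$
\end{corollary}

\begin{corollary}\label{c:product}
Let the range of $\Phi_1$ lie in $\DC(\Phi_2)$. Normalize the symbols of $V_1$ and $V_2V_1$ at $\vt_0$ and the symbol of $V_2$ at $\vt_1=\Phi_1(\vt_0)$, and put
$$
l\ =\ \varkappa\big(\dr\Phi_1(\VC_{\vt_0}),\dr\Phi_2^{-1}(\VC_{\Phi_2(\vt_1)})\big)-r_{\Phi_2}(\vt_1)\,.
$$
Then $\bs_{V_2V_1}=i^{\,l}\big((\Phi_1^*\JC_{\Phi_2}\bs_{V_2})\mo(\JC_{\Phi_1}\bs_{V_1})\big)|_{z=0}$. In particular, with $\sigma_1=\sigma_{V_1}$ and $\sigma_2=\Phi_1^*\sigma_{V_2}$,
\begin{multline}\label{product-sub}
i^{-l}\sub(V_2V_1)\ =\ \sigma_2\sub V_1+\sigma_1\,\Phi_1^*\sub V_2\\
+\frac1{2i}\,\{\sigma_2,\sigma_1\}-\frac i{48}\,\{\Phi_1^*C_{\Phi_2},C_{\Phi_1}\}_3\,\sigma_2\sigma_1\,.
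\end{multline}
\end{corollary}

\begin{remark}
The rank terms are missing from Corollaries 4.2 and 4.3 in the arXiv version of \cite{S2}, which we do not use. They are needed: on a flat torus, the singular principal symbol of $e^{-it\sqrt{-\Delta}}$ is $1$ for $t>0$ and $i^{n-1}$ for $t<0$.
\end{remark}

\begin{corollary}\label{c:wave}
Let $A$ be a self-adjoint elliptic $\PsDO$ of order one with $\sub A=0$. Let $\Phi_t$ be the Hamiltonian flow of $\sigma_A$, and put $C_t=C_{\Phi_t}$ and $U(t)=e^{-itA}$. For the branch obtained by continuity from $\sigma_{U(0)}=1$, we have $\sigma_{U(t)}=1$ and
$$
\sub U(t)\ =\ -i\int_0^t\Phi_s^*\,\sigma_A^{(2)}\,\dr s\ -\ \frac i{48}\int_0^t\{\dot C_s,C_s\}_3\,\dr s\,.
$$
\end{corollary}

Without its last term, \eqref{product-sub} would be the familiar rule for $\PsDO$s. The next theorem shows that this term is not an artefact of our definition.

\begin{theorem}\label{t:nogo}
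Let $n\ge2$. It is impossible to assign to every FIO $V$ of order zero a function $\sub'V$, with branches labelled like those of $\sigma_V$, so that
\begin{enumerate}
\item $\sub'V$ is the usual subprincipal symbol whenever $V$ is a $\PsDO$;
\item $\sub'$ satisfies \eqref{product-sub} with the last term omitted.
\end{enumerate}
\end{theorem}

No linearity, locality or continuity of $\sub'$ is assumed. The proof occupies Subsection~\ref{s:nogo}.

\subsection{Proof of Theorem \ref{t:main} and the corollaries}\label{s:proof}

\subsubsection{Step 1}

We first show that the whole series $F_V$ is determined by its value at $z=0$:
\begin{equation}\label{jet}
F_V\ =\ \JC_\Phi\,\bs_V
\end{equation}
for every FIO $V$ associated with a canonical transformation $\Phi$.

Differentiate \eqref{action} along a curve with velocity $X$, taking $f$ parallel. By Lemma~\ref{l:derivative} and \eqref{action}, the left hand side becomes
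$$
-i\,VT_\vt\widehat\Gamma_Xf\ \sim\ -i\,\eps^{-2m}\,T_{\Phi(\vt)}\,\mu\,\widehat F_V\widehat\Gamma_Xf\,.
$$
By Lemma~\ref{l:derivative} and Proposition~\ref{p:action}(1), the right hand side becomes
$$
\eps^{-2m}\,T_{\Phi(\vt)}\,\mu\left(\widehat{\nabla_XF_V}-i\big(\widehat{\Gamma_{LX}\circ L}+\widehat h_X\big)\widehat F_V\right)f\,.
$$
Since the coefficients are unique,
$$
\nabla_XF_V\ =\ i\,(\Gamma_{LX}\circ L+h_X)\mo F_V-i\,F_V\mo\Gamma_X\,.
$$
The terms containing $\gamma^0$ cancel, because $\Phi$ preserves $\eta\cdot\dr y$. As $L$ is symplectic, $\gamma^1_{LX}\circ L=\gamma^1_X$, so the terms containing $\gamma^1$ add up to $\eps^{-1}\partial_XF_V$. The equation therefore reads $\partial_XF_V=\RC_XF_V$. Integrating along the segment from $0$ to $z$, we get $F_V=\bs_V+\KC_\Phi F_V$, which implies \eqref{jet}.

\subsubsection{Step 2}

Let $\mu_1$, $\mu_2$ and $\mu$ be the operators of Proposition~\ref{p:action} for $\Phi_1$ at $\vt$, for $\Phi_2$ at $\Phi(\vt)$ and for $\Phi$ at $\vt$. Apply \eqref{action} and \eqref{isometry} to both sides of the identity
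$$
(V_2^*V_1T_\vt f,\,T_{\Phi(\vt)}g)\ =\ (V_1T_\vt f,\,V_2T_{\Phi(\vt)}g)\,.
$$
This gives
$$
\mu\,\widehat F_{V_2^*V_1}\ =\ (\widehat F_{V_2})^*\,\mu_2^*\mu_1\,\widehat F_{V_1}\,.
$$
The operators $\mu_1,\mu_2,\mu$ do not depend on $V_1$ and $V_2$. Comparing the leading terms for FIOs whose principal symbols do not vanish at the points in question, and using Theorem~\ref{t:safarov}, we find that $\mu_2^*\mu_1=i^k\mu$. Now Proposition~\ref{p:action}(1) yields
\begin{equation}\label{jets}
F_{V_2^*V_1}\ =\ i^k\,\big(\Phi^*\overline{F_{V_2}}\big)\mo F_{V_1}\,.
\end{equation}
Putting $z=0$ and using \eqref{jet}, we obtain \eqref{main}.

\subsubsection{Step 3}

By \eqref{J1}, the coefficients of $\eps$ in the two factors in \eqref{main} are
$$
\dr\sigma_2(z)+i\sigma_2\,\Phi^*C_{\Phi_2}(z)\qquad\text{and}\qquad\dr\sigma_1(z)-i\sigma_1\,C_{\Phi_1}(z)\,.
$$
By \eqref{moyal0}, the value of their $\#$-product at $z=0$ is
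$$
\frac1{2i}\,\{\sigma_2,\sigma_1\}+\frac{(2i)^{-3}}{3!}\,\{\Phi^*C_{\Phi_2},C_{\Phi_1}\}_3\,\sigma_2\sigma_1\,,
$$
and $(2i)^{-3}/3!=i/48$. The other contributions of order $\eps^2$ are products of a principal symbol and the value at $z=0$ of a coefficient of $\eps^2$. They give the first two terms in \eqref{main-sub}. The theorem is proved.\qed

\begin{proof}[Proof of Corollaries \ref{c:adjoint} and \ref{c:product}]
Take $V_2=V$ in \eqref{jets}, and let $V_1$ be a $\PsDO$ with small conic support which equals the identity microlocally near $\Phi(\vt_0)$. Then $F_{V_1}=1$ near this point. In \eqref{kashiwara} we have $A_1=0$, so $k=\rank A_2=r_\Phi(\vt_0)$. Thus
$$
\Phi^*F_{V^*}\ =\ i^{\,r_\Phi(\vt_0)}\,\overline{F_V}\,,
$$
which proves Corollary~\ref{c:adjoint}. Applying \eqref{jets} to $(V_2^*)^*V_1$, we now get $F_{V_2V_1}=i^{\,l}(\Phi_1^*F_{V_2})\mo F_{V_1}$. The formula \eqref{product-sub} follows as in Step~3. The cubic term changes sign because the first factor is no longer conjugated.
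\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wave}]
The kernel of $U(t)$ has the form \eqref{fio}, with $\varphi$, $a$ and the smooth remainder depending smoothly on $t$ \cite{LSV}. So the proof of Proposition~\ref{p:action} applies with $t$ as an additional parameter. Differentiating \eqref{action} at $t=0$, we obtain
\begin{equation}\label{generator}
\left.\partial_tF_{U(t)}\right|_{t=0}\ =\ -i\eps^{-2}F_A+i\,\Gamma_X+ih\,,
\end{equation}
where $X$ is the Hamiltonian vector field of $\sigma_A$ and $h$ is a quadratic form. Put $z=0$. Since $\gamma_X^0=\sigma_A$, we find that $\partial_t\sigma^{(j)}_{U(t)}|_{t=0}=-i\sigma_A^{(j+1)}$.

For continuous branches, the power of $i$ in the formula for $U(s)U(t)=U(s+t)$ equals one, as it does at $s=t=0$. Hence $\sigma_{U(t)}=1$, and \eqref{product-sub} and \eqref{cocycle} give
$$
\sub U(t+s)=\sub U(t)+\Phi_t^*\sub U(s)-\tfrac i{48}\,\{C_{t+s}-C_t,C_t\}_3\,.
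$$
It remains to differentiate in $s$ at $s=0$ and to integrate in $t$.
\end{proof}

\begin{example}
The constant $1/48$ can be tested on the unit two-dimensional sphere, with the Levi-Civita connection and $A=\sqrt{-\Delta}$. On half-densities, $\bs_{-\Delta}=|\eta|^2-\frac12\eps^4$, and the relation $A^2=-\Delta$ gives $\sigma_A^{(2)}=-\frac5{24}|\eta|^{-1}$. Take $\eta=(0,1)$ in an orthonormal frame. By \eqref{generator} and \eqref{J1}, $\dot C_0$ is the cubic Taylor term of $\sigma_A$ in normal coordinates minus $\gamma_X^3$, that is,
$$
\dot C_0\ =\ \tfrac12(q_1^2-p_1^2)\,p_2-\tfrac23\,q_1p_1q_2\,.
$$
In a parallel frame, $\dr\Phi_t$ rotates $(q_1,p_1)$ through the angle $t$ and fixes $(q_2,p_2)$. Since $\dot C_t=\Phi_t^*\dot C_0$, we get $\{\dot C_t,C_t\}_3=4(1-\cos2t)$ and
$$
\sub U(t)\ =\ \frac{i\,(3t+\sin2t)}{24\,|\eta|}\,.
$$
For $t=2\pi$ this is $i\pi/(4|\eta|)$. On the other hand, the eigenvalues of $A$ are $\sqrt{j(j+1)}=j+\frac12-\frac1{8j}+O(j^{-2})$, so that $-U(2\pi)$ is a $\PsDO$ with principal symbol $1$ and subprincipal symbol $i\pi/(4|\eta|)$.
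\end{example}

\subsection{Proof of Theorem \ref{t:nogo}}\label{s:nogo}

We shall use the symplectic Sternberg theorem \cite{St,BLW} in the following form. If two germs of $C^\infty$ symplectic diffeomorphisms of $(\R^2,0)$ have the same Taylor series and a hyperbolic linear part, then they are conjugate by a germ of a $C^\infty$ symplectic diffeomorphism of $(\R^2,0)$.

Suppose that $\sub'$ exists. Fix coordinates on $M$ and the point $\vt_0$ with $x=0$ and $\xi=(0,1,0,\ldots,0)$. The statement does not involve $\nabla$, so we may assume that $\nabla$ is the flat connection of these coordinates near $x=0$. All symbols and cubic forms below are normalized and evaluated at $\vt_0$.

\subsubsection{Step 1}

Consider FIOs of order zero with $\Phi(\vt_0)=\vt_0$ and $\sigma_V\ne0$, and put $\tau(V)=(\sub'V-\sub V)/\sigma_V$. Subtracting \eqref{product-sub} from the rule for $\sub'$, we get
\begin{equation}\label{tau}
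\tau(V_2V_1)\ =\ \tau(V_2)+\tau(V_1)+\tfrac i{48}\,\{\Phi_1^*C_{\Phi_2},C_{\Phi_1}\}_3\,.
\end{equation}
Let $V_1$ be associated with the restriction of $\Phi_2^{-1}$ to a small conic neighbourhood of $\vt_0$. Then $V_2V_1$ is a $\PsDO$, and the left hand side vanishes. This shows that $\tau(V_2)$ depends only on the germ of $\Phi_2$ at $\vt_0$.

Let $\GC$ be the group of germs of symplectic diffeomorphisms $g:(q,p)\mapsto(\tilde q,\tilde p)$ of $(\R^2,0)$. Define $S_g$ by $\dr S_g=p\,\dr q-\tilde p\,\dr\tilde q$ and $S_g(0)=0$. Put $(q,p)=(x_1,\xi_1/\xi_2)$, and let $\Phi_g$ act by
$$
x_1\mapsto\tilde q\,,\qquad\xi_1\mapsto\xi_2\,\tilde p\,,\qquad x_2\mapsto x_2+S_g\,,
$$
leaving the other coordinates unchanged. Then $\Phi_g$ preserves $\xi\cdot\dr x$ and fixes $\vt_0$, and $\Phi_{gh}=\Phi_g\circ\Phi_h$. Thus $\tau$ defines a function on $\GC$. We write $C_g=C_{\Phi_g}$. By \eqref{tau},
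\begin{equation}\label{additive}
\tau(gh)=\tau(g)+\tau(h)\qquad\text{whenever}\quad C_g=0\ \text{ or }\ C_h=0\,.
\end{equation}

\subsubsection{Step 2}

For $k\ge3$, let $\GC_k$ be the subgroup of germs of the form $\mathrm{id}+O(|z|^{k-1})$. The term of degree $k-1$ of such a germ is the Hamiltonian vector field of a homogeneous polynomial of degree $k$. This identifies $\GC_k/\GC_{k+1}$ with the space of these polynomials. The commutator $[g,h]=ghg^{-1}h^{-1}$ maps $\GC_k\times\GC_l$ into $\GC_{k+l-2}$ and induces the Poisson bracket on the quotients, up to a universal sign.

If $g\in\GC_3$ then $S_g=O(|z|^3)$ and $\dr\Phi_g=I$ at $\vt_0$. By Example~\ref{e:cubic}, $C_g$ is the cubic polynomial corresponding to $g$, in the variables $(q_1,p_1)$. In particular, $C_g=0$ on $\GC_4$. Writing $gh=[g,h]\,hg$ and using \eqref{tau} and \eqref{additive}, we obtain
\begin{equation}\label{commutator}
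\tau([g,h])\ =\ \tfrac i{24}\,\{C_g,C_h\}_3\,,\qquad g,h\in\GC_3\,.
\end{equation}

Let $g_1,\ldots,g_4$ be the time-one maps of the Hamiltonians $q^3$, $p^3$, $-3q^2p$ and $qp^2$, and let $g_0=[g_1,g_2][g_3,g_4]$. We have Groenewold's relations
\begin{gather*}
\{q^3,p^3\}-3\{q^2p,qp^2\}=0\,,\\
\{q^3,p^3\}_3-3\{q^2p,qp^2\}_3=-72\,.
\end{gather*}
The first shows that $g_0\in\GC_5$. The second, with \eqref{additive} and \eqref{commutator}, shows that $\tau(g_0)=-3i$.

\subsubsection{Step 3}

We reach a contradiction by proving that $\tau$ vanishes on $\GC_5$. Let $g\in\GC_5$. Suppose that $g\equiv[g_1,h_1][g_2,h_2]$ modulo $\GC_k$ for some $h_1,h_2\in\GC_4$ and $k\ge5$. For $k=5$ this holds with $h_j=\mathrm{id}$.

Replace $h_j$ by $h_ju_j$, where $u_j\in\GC_{k-1}$ corresponds to a polynomial $P_j$. The subgroup $\GC_k/\GC_{k+1}$ is central in $\GC_3/\GC_{k+1}$. Therefore the product of commutators changes, modulo $\GC_{k+1}$, by the class of
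$$
\pm\big(\{q^3,P_1\}+\{p^3,P_2\}\big)\ =\ \pm3\,\big(p^2\,\partial_qP_2-q^2\,\partial_pP_1\big)\,.
$$
Every homogeneous polynomial of degree $k$ has this form, so we can achieve the congruence modulo $\GC_{k+1}$. As $k\to\infty$, the Taylor coefficients of $h_1$ and $h_2$ stabilize. Applying Borel's lemma to their generating functions, we find $h_1,h_2\in\GC_4$ such that
$$
g\ =\ u\,[g_1,h_1]\,[g_2,h_2]\,,
$$
where $u$ is tangent to the identity to infinite order. Since $C_{h_j}=0$, \eqref{additive} and \eqref{commutator} give $\tau(g)=\tau(u)$.

Finally, let $\delta(q,p)=(2q,p/2)$. The transformation $\Phi_\delta$ is linear, so $C_\delta=0$ and $C_{\delta u}=0$. By Sternberg's theorem, $(\delta u)h=h\delta$ for some $h\in\GC$. Now \eqref{additive} implies that
$$
\tau(\delta)+\tau(u)+\tau(h)\ =\ \tau(h)+\tau(\delta)\,.
$$
Hence $\tau(g)=\tau(u)=0$. This contradicts $\tau(g_0)=-3i$.\qed

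\end{document}
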